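\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eul}{\boldsymbol{\Gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\mathcal{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propA1}{Proposition A.1}
\newtheorem*{propA2}{Proposition A.2}
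\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Mixing and counting in infinite measure]{A short proof of mixing and counting for Schottky groups with infinite Bowen--Margulis measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a divergent Schottky group acting on a pinched Hadamard manifold, with infinite Bowen--Margulis measure and with cusps whose tails vary regularly with index $\beta\in(0,1]$. We give a short proof of Vidotto's asymptotics for the correlations of the geodesic flow and for the orbital function, and we turn his lower bound on the number of closed geodesics into an equivalent.

One argument covers every $\beta$: multiply the renewal equation by the time variable, observe that the new source term is bounded, and apply Plancherel's theorem. Local limit theorems, large deviations and spectral perturbation theory are not needed.
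\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and previous results}
Let $X$ be a Hadamard manifold with pinched curvature at most $-a^2<0$, let $o\in X$, and let $\G$ be a discrete group of isometries acting freely on $X$. We write $|\g|=d(o,\g o)$, and denote by $\delta$ the critical exponent of $\G$ and by $\Lambda$ its limit set. A Patterson measure $\sigma$ on $\Lambda$ defines the Bowen--Margulis measure $m_\G$. This measure is invariant under the geodesic flow $(g_t)$ and is supported on the non-wandering set $\Omega\subset T^1X/\G$. We are interested in the correlations of $m_\G$, in the number $N_{\mathscr G}(R)$ of primitive periodic orbits of length at most $R$, and in the orbital function $N_\G(o,R)=\sharp\{\g:|\g|\le R\}$.

For a geometrically finite group with finite measure and non-arithmetic length spectrum, the flow is mixing and both counting functions have the classical Margulis asymptotics; see Roblin \cite{Rob}. Geometrically finite examples with infinite measure were built in \cite{DOP,Pe}. Orbits were counted in \cite{DPPS} for certain lattices whose cusps have tails of index $\beta\in(\frac12,1)$. Vidotto \cite{V} studied all three questions for Schottky groups, with $\beta\in(0,1]$ for the correlations and the orbital function.

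Such results are forms of the strong renewal theorem with infinite mean. For $\beta>\frac12$ this theorem can be proved by Fourier inversion, as in \cite{GL,Er} for independent variables and in \cite{MT1,MT2} for dynamical systems. For $\beta\le\frac12$ a further hypothesis is necessary. The proofs known to us then sum a stable local limit theorem over the number of steps, and control small numbers of steps by a local large deviation estimate. This is the method of \cite{Do,CD} for independent variables, of Gou\"ezel \cite{Go} for maps, and of \cite{V,DN,Te} for flows. In \cite{V}, the case $\beta=1$ requires a second argument and the orbital function requires a second coding.

\subsection{Assumptions and results}
We keep the hypotheses $(H_\beta)$ of \cite{V}, for some $\beta\in(0,1]$. The group $\G=\G_1\star\dots\star\G_{p+q}$ is a free product of non-trivial elementary groups in Schottky position. This means that there are pairwise disjoint non-empty closed sets $D_j\subset\partial X$ with $\alpha(\partial X\setminus D_j)\subset D_j$ for all $\alpha\in\G_j^*:=\G_j\setminus\{1\}$. We need only $p\ge1$ and $p+q\ge2$. There is a slowly varying function $L$ such that the following hold as $T\to+\infty$.
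\begin{itemize}
\item[$(D)$] $\sum_{\g\in\G}e^{-\delta|\g|}=+\infty$.
\item[$(P_1)$] For $j\le p$, the group $\G_j$ is parabolic, convergent, and has exponent $\delta$. We call $x_j$ its fixed point.
\item[$(P_2)$] For $j\le p$, $\ \sum_{\alpha\in\G_j,\,|\alpha|>T}e^{-\delta|\alpha|}\sim C_jL(T)T^{-\beta}$ with $C_j>0$.
\item[$(N)$] For $j>p$, $\ \sum_{\alpha\in\G_j,\,|\alpha|>T}e^{-\delta|\alpha|}=o(L(T)T^{-\beta})$.
\item[$(S)$] For all $j$ and all $\Delta>0$, $\ \sum_{\alpha\in\G_j,\,||\alpha|-T|\le\Delta}e^{-\delta|\alpha|}=O(L(T)T^{-1-\beta})$.
\end{itemize}
When $\beta=1$ we assume, as in \cite{V}, that $\tilde L(T)=\int_1^TL(t)\,\dd t/t$ tends to infinity; this is the case in which $m_\G$ is infinite. Writing $(\cdot|\cdot)$ for the Gromov product at $o$, we set
\[
E=\sum_{j\le p}C_j\Big(\int_{\Lambda\setminus D_j}e^{2\delta(x_j|y)}\dd\sigma(y)\Big)^2,
\qquad
\eps(T)=\begin{cases}\dfrac{\sin(\pi\beta)}{\pi E\,T^{1-\beta}L(T)}&\text{if }\beta<1,\\[3mm]
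\dfrac1{E\,\tilde L(T)}&\text{if }\beta=1.\end{cases}
\]

\begin{thmA}
Assume $(H_\beta)$. Let $A,B:\Omega\to\R$ be bounded, compactly supported and continuous $m_\G$-almost everywhere. Then
\[
\lim_{t\to\pm\infty}\frac{m_\G(A\cdot B\circ g_t)}{\eps(|t|)}=m_\G(A)\,m_\G(B).
\]
In particular $m_\G(\fA\cap g_{-t}\fB)\sim\eps(|t|)\,m_\G(\fA)\,m_\G(\fB)$ for relatively compact sets $\fA,\fB\subset\Omega$ of positive measure whose boundaries in $\Omega$ are negligible.
\end{thmA}

\begin{rem}
In \cite{V}, Theorem A is stated for all measurable sets of finite measure. \emph{That statement is false}: we show in \S\ref{ss:sharp} that neither of our two conditions on $\fB$ can be dropped. The estimates of \cite{V} are made for compactly supported observables which belong to the class above. They are extended by density, which is not legitimate because $1/\eps$ is unbounded. The form given here is the usual one in infinite measure \cite{Kr,DN}.
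\end{rem}

\begin{thmB}
Assume $(H_\beta)$. Then $N_{\mathscr G}(R)\sim\beta\,\dfrac{e^{\delta R}}{\delta R}$ as $R\to+\infty$.
\end{thmB}

Theorem B of \cite{V} is the corresponding lower bound, for $\beta<1$.

\begin{thmC}
Assume $(H_\beta)$. Then $N_\G(o,R)\sim\dfrac{\sigma(\Lambda)^2}{\delta}\,\eps(R)\,e^{\delta R}$ as $R\to+\infty$.
\end{thmC}

The idea is easiest to see for a scalar renewal sequence $u=\sum_{k\ge0}f^{*k}$. Differentiating its generating function gives
\[
nu_n=(u*w)_n,\qquad w=(nf_n)*u .
\]
The analogue of $(S)$ says that $nf_n=O(\bar f_n)$, where $\bar f_n=\sum_{k>n}f_k$. The decomposition at the last renewal says that $\bar f*u=1$. Hence \emph{$w$ is bounded}. After rescaling, the Fourier transform of $u$ converges uniformly. So $u*w$ converges in $L^2$ by Plancherel's theorem, and it follows that $u$ converges in $L^1$. Since $w$ is bounded, $u*w$ then converges pointwise, which is the strong renewal theorem.

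Both identities are classical; differentiation of the generating function is used for instance in \cite{CNW,Na}. We have not seen them combined in this way. The transfer operators and the function $h$ below come from \cite{DP,BP,V}, and the use of a parabolic element to exclude arithmeticity comes from \cite{DP}. Adding finite words to the symbolic space is an idea of Lalley \cite{La}. We deduce mixing from the equidistribution of the pairs $(\g o,\g^{-1}o)$, which reverses an argument of Roblin \cite{Rob}.

\subsection{Outline of the paper}
Sections 2 and 3 collect what we need about geometry and regular variation. Apart from textbook analysis and algebra, the only results we quote are the three standard facts (F1)--(F3) stated there. Section 4 studies the resolvent of the transfer operator by a compactness argument. Theorems A, B and C are proved in Sections 5, 6 and 7.

\smallskip
\noindent\emph{Notation.} We write $f\preceq g$ for $f=O(g)$, and $f\asymp g$ if moreover $g\preceq f$. Euler's function is denoted by $\eul$, and $\widehat P(\xi)=\int e^{-i\xi s}P(s)\,\dd s$.

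\section{About Schottky groups}

\subsection{Gromov product and Bowen--Margulis measure}
Let $\overline X=X\cup\partial X$. We use the following two facts.

\smallskip
\noindent\textbf{(F1)} \cite[Theorems 4.2 and 5.1]{NS} \emph{The product $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$ extends continuously to $\overline X\times\overline X$. It is infinite exactly when $x=y\in\partial X$, and $e^{-a(x|y)}\le e^{-a(x|w)}+e^{-a(w|y)}$ for all $x,y,w\in\overline X$.}

\smallskip
Set $b(\g,x)=|\g|-2(\g^{-1}o|x)$. This is $d(o,\g x)-d(o,x)$ for $x\in X$, and the Busemann cocycle for $x\in\partial X$. The following identities are clear on $X$ and extend to $\overline X$ by continuity:
\begin{gather}
b(\g\g',x)=b(\g,\g'x)+b(\g',x),\qquad (\g x|\g y)=(x|y)+\tfrac12\big(b(\g,x)+b(\g,y)\big),\label{cocycle}\\
(\g x|\g o)=|\g|-(\g^{-1}o|x)\ge b(\g,x).\label{NS}
\end{gather}

\noindent\textbf{(F2)} \cite[Chapter 1]{Rob} \emph{The Patterson measure $\sigma$ is finite, has support $\Lambda$, and satisfies $\sigma(\g Y)=\int_Ye^{-\delta b(\g,x)}\dd\sigma(x)$ for Borel sets $Y$. Under $(D)$ it has no atom.}

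\smallskip
In Hopf coordinates, $\Omega$ is the quotient of $\tilde\Omega=\{(y,x,s)\in\Lambda^2\times\R:y\ne x\}$ by the action $\g(y,x,s)=(\g y,\g x,s+b(\g,x))$. The flow adds $t$ to $s$, and $m_\G$ is induced by $\dd\tilde m=e^{2\delta(y|x)}\dd\sigma(y)\,\dd\sigma(x)\,\dd s$.

\subsection{Coding of the orbit and of the limit set}
The elements of the sets $\G_j^*$ are called \emph{letters}. Each $\g\ne1$ is a unique reduced word $\alpha_1\cdots\alpha_n$, in which consecutive letters lie in different factors. We denote by $\ini(\g)$ and $\fin(\g)$ the indices of the factors containing $\alpha_1$ and $\alpha_n$, and we put $\alpha_\g=\alpha_n$.

We work on the compact set $K=\G o\cup\Lambda$. By (F1), its topology is given by the metric $\rho$ defined by $\rho(x,y)=e^{-a(x|y)}$ for $x\ne y$. Let $K_0=\{o\}$, and for $j\ge1$ let $K_j$ be the closure of $\{\g o:\ini(\g)=j\}$. The \emph{cylinder} of $\g\neq1$ is $[\g]=\g(K\setminus K_{\fin(\g)})$, and $[1]=K$.

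\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] The sets $K_j$ form a partition of $K$, and $K_j\cap\Lambda=D_j\cap\Lambda$ for $j\ge1$. There is $c>0$ such that $(x|y)\le c$ whenever $x$ and $y$ lie in different pieces.
\item[(ii)] Uniformly in $\g\ne1$ and $x,y\in K\setminus K_{\fin(\g)}$,
\[
|\g|-2c\le b(\g,x)\le|\g|,\quad |b(\g,x)-b(\g,y)|\preceq\rho(x,y),\quad \rho(\g x,\g y)\preceq e^{-a|\g|}\rho(x,y).
\]
In particular $|\g\g'|\ge|\g|+|\g'|-2c$ if the product $\g\g'$ is reduced.
\item[(iii)] The cylinder $[\g]$ is open and closed, has diameter $\preceq e^{-a|\g|}$, and $\sigma[\g]\asymp e^{-\delta|\g|}$. Two cylinders meet only if one of the two words begins with the other. For each $n$, the cylinders of the words with $n$ letters cover $\sigma$-almost all of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\partial X$ is connected, the open set $O=\partial X\setminus\bigcup D_j$ is non-empty, hence infinite. If $\ini(\g)=j$, then $\g O\subset D_j$. Suppose that $\ini(\g_n)=j$ and $\g_no\to y\in\partial X$. We may assume that $\g_n^{-1}o$ converges, and choose $x\in O$ different from its limit. Then $\g_nx\to y$ by \eqref{NS}, so $y\in D_j$. The compact sets $K_j$ are therefore disjoint, and (F1) provides $c$.

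(ii) Since $\g^{-1}o\in K_{\fin(\g)}$, we have $(\g^{-1}o|x)\le c$, which is the first estimate. The numbers $e^{-a(\g^{-1}o|x)}$ and $e^{-a(\g^{-1}o|y)}$ are at least $e^{-ac}$, and by (F1) they differ by at most $\rho(x,y)$. Taking logarithms gives the second estimate. The third follows from \eqref{cocycle}. For the last assertion take $x=\g'o$.

(iii) The set $[\g]$ is open and closed by (i). Its orbit points are the $\g'o$ such that $\g'$ begins with $\g$, and orbit points are dense in $K$; this proves the assertion on intersections. The two estimates follow from (ii) and (F2), since $\sigma(K_j)>0$ for every $j\ge1$. A point of $K_j$ outside $\bigcup_{\alpha\in\G_j^*}[\alpha]$ is a limit of points $\g_no$ whose first letters tend to infinity in $\G_j$. By the diameter estimate it belongs to the limit set of $\G_j$, which is finite and so negligible. This proves the last assertion for $n=1$, and induction gives the general case.
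\end{proof}

\section{Regularly varying functions}

\noindent\textbf{(F3)} \cite[\S\S1.5--1.6]{BGT} \emph{If $V$ varies regularly with index $\theta$, then $V(sT)/V(T)\to s^\theta$ locally uniformly in $s>0$. If $\theta\ge-1$ and $V$ is locally integrable, then $\int_0^TV$ varies regularly with index $\theta+1$, and $TV(T)/\int_0^TV\to\theta+1$.}

\smallskip
Let $\mu$ be a finite measure on $(0,\infty)$ whose tail $\bar\mu(T)=\mu(T,\infty)$ is equivalent to $EL(T)T^{-\beta}$. For $r>0$ and $\re z\ge0$, put
\[
M(T)=\int_0^T\bar\mu(t)\,\dd t,\qquad \chi(r)=\int\min(1,rt)\,\dd\mu(t)=rM(1/r),\qquad \psi(z)=\int(1-e^{-zt})\,\dd\mu(t).
\]
By (F3), $T\bar\mu(T)/M(T)\to1-\beta$. The function $\chi$ is non-decreasing and varies regularly at $0$ with index $\beta$. Since $M(T)\to\infty$, we have $r=o(\chi(r))$ as $r\to0$. Note also that $\int|1-e^{-zt}|\,\dd\mu(t)\le2\chi(|z|)$. The next lemma is a classical Abelian theorem (compare \cite{Er,MT2}).

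\begin{lem}\label{abel}
As $z\to0$ with $\re z\ge0$, we have $\psi(z)\sim\eul(2-\beta)\,(z/|z|)^\beta\chi(|z|)$.
\end{lem}

\begin{proof}
Let $\nu_r$ be the image of the probability measure $\min(1,rt)\,\dd\mu(t)/\chi(r)$ under $t\mapsto rt$. For $s>0$ we have $\bar\mu(s/r)/\chi(r)\to(1-\beta)s^{-\beta}$ as $r\to0$. So $\nu_r$ converges weakly to the probability measure $\beta(1-\beta)\min(1,s)s^{-1-\beta}\dd s$ if $\beta<1$, and to the Dirac mass at $0$ if $\beta=1$. For $|\zeta|=1$ and $\re\zeta\ge0$, the ratio $\psi(r\zeta)/\chi(r)$ is the integral of $(1-e^{-\zeta s})/\min(1,s)$ against $\nu_r$. These functions of $s$ are uniformly bounded and equicontinuous. Hence the ratio converges uniformly in $\zeta$ to the integral against the limit measure, which is $\eul(2-\beta)\zeta^\beta$ in both cases.
\end{proof}

By the reflection formula for $\eul$, it follows that for every $\beta\in(0,1]$
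\begin{equation}\label{epsilon}
\frac1{\eps(T)}\sim\eul(\beta)\eul(2-\beta)M(T)\sim\eul(\beta)\,T\psi(1/T).
\end{equation}
Finally, let $V$ vary regularly and let $N$ be locally bounded. Then $e^{\delta R}V(R)$ tends to infinity and its unit increments are equivalent to $(1-e^{-\delta})e^{\delta R}V(R)$. Summing increments shows that
\begin{equation}\label{summation}
N(R)-N(R-1)\sim(1-e^{-\delta})e^{\delta R}V(R)\quad\Longrightarrow\quad N(R)\sim e^{\delta R}V(R).
\end{equation}

\section{Transfer operators}

\subsection{Definition and first properties}
For $x\in K$, let $\G_x$ consist of $1$ and of the $\g\ne1$ with $x\notin K_{\fin(\g)}$; thus $\G_o=\G$. Let $\G_x(n)$ be the set of words of $\G_x$ with $n$ letters. For $\re z\ge0$, define $\ot_z$ on $C(K)$ by the case $n=1$ of the formula
\[
\ot_z^nf(x)=\sum_{\g\in\G_x(n)}e^{-(\delta+z)b(\g,x)}f(\g x).
\]
The formula for general $n$ follows from \eqref{cocycle}. By Lemma \ref{geom} the series defining $\ot_z$ converges normally, so $\ot_z$ is norm continuous in $z$. By (F2) and Lemma \ref{geom}(iii), $\sigma(\ot_0f)=\sum_\alpha\int_{[\alpha]}f\,\dd\sigma=\sigma(f)$, where the sum runs over all letters.

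Define a positive continuous function on $K$ by
\[
h(x)=\int_{K\setminus K_j}e^{2\delta(x|y)}\dd\sigma(y)\qquad(x\in K_j).
\]
For $\g\in\G_x\setminus\{1\}$, the substitution $y\mapsto\g y$ and \eqref{cocycle} give
\begin{equation}\label{hcyl}
e^{-\delta b(\g,x)}h(\g x)=\int_{[\g^{-1}]}e^{2\delta(x|y)}\dd\sigma(y).
\end{equation}
Summing over $\G_x(1)$ yields $\ot_0h=h$. In particular $\sup_n\|\ot_0^n1\|_\infty<\infty$.

From now on, $\mu$ is the measure which puts the mass $\int_{[\alpha]}h\,\dd\sigma$ at the point $|\alpha|$, for each letter $\alpha$. This mass is $\preceq e^{-\delta|\alpha|}$. If $j\le p$ and $\alpha\to\infty$ in $\G_j$, then $\alpha^{-1}o$ and $[\alpha]$ converge to $x_j$, so that
\begin{equation}\label{mass}
\int_{[\alpha]}h\,\dd\sigma=e^{-\delta|\alpha|}\int_{K\setminus K_j}e^{2\delta(\alpha^{-1}o|y)}h(\alpha y)\,\dd\sigma(y)\sim e^{-\delta|\alpha|}h(x_j)^2 .
\end{equation}
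By $(P_2)$ and $(N)$ we get $\bar\mu(T)\sim EL(T)T^{-\beta}$, so Section 3 applies to $\mu$.

\begin{lem}\label{fixed}
Let $\theta\in\R$ and $f\in C(K)\setminus\{0\}$ satisfy $\ot_{i\theta}f=f$. Then $\theta=0$ and $f$ is a multiple of $h$.
\end{lem}

\begin{proof}
Let $\tilde f=f/h$, and let $x$ maximise $|\tilde f|$. For each $n$, the value $\tilde f(x)$ is an average, with positive weights, of the numbers $e^{-i\theta b(\g,x)}\tilde f(\g x)$, $\g\in\G_x(n)$. Hence
\[
\tilde f(\g x)=e^{i\theta b(\g,x)}\tilde f(x)\qquad\text{for all }\g\in\G_x .
\]
Replacing $x$ by some $\g x$, we may assume that $x\notin K_1$. Take $\alpha\in\G_1^*$. Since $\alpha^nx\to x_1$, the sequence $e^{i\theta b(\alpha^n,x)}$ converges. But $b(\alpha^n,x)$ tends to infinity, and its increments $b(\alpha,\alpha^nx)$ tend to $b(\alpha,x_1)$, which vanishes because $\alpha$ is parabolic. This forces $\theta=0$.

Thus $\tilde f$ is constant on $\G_x\cdot x$. This set meets every cylinder, so $\tilde f$ equals a non-zero constant $\lambda$ on $\Lambda$. We have shown that a fixed function of $\ot_0$ which vanishes on $\Lambda$ is zero. Therefore $f-\lambda h=0$.
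\end{proof}

\subsection{About the resolvent}
Fix a Lipschitz function $\varphi$ on $K$. For $\re z>0$, put
\[
f_z(x)=\sum_{\g\in\G_x}e^{-(\delta+z)b(\g,x)}\varphi(\g x).
\]
The Poincar\'e series converges at $\delta+\re z$. So $f_z$ is Lipschitz by Lemma \ref{geom}(ii), and $f_z=\varphi+\ot_zf_z$.

\begin{prop}\label{resolvent}
Let $z_n\to i\theta\in i\R$ with $\re z_n>0$. If $\theta\ne0$, then $\|f_{z_n}\|_\infty$ is bounded. If $\theta=0$, then $\psi(z_n)f_{z_n}\to\sigma(\varphi)h$ uniformly on $K$.
\end{prop}

\begin{proof}
Lemma \ref{geom}(ii) and the bound on $\ot_0^k1$ give the Doeblin--Fortet inequality
\[
\Lip(\ot_z^kf)\preceq\|f\|_\infty+r_k\Lip(f),
\]
uniformly in $k$ and for $z$ bounded. Here $r_k$ is the supremum of $e^{-a|\g|}$ over the words with $k$ letters, and $r_k\to0$ because $\G$ is discrete. Fix $k$ large and write $f_z=\varphi+\dots+\ot_z^{k-1}\varphi+\ot_z^kf_z$. This gives $\Lip(f_z)\preceq1+\|f_z\|_\infty$.

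We may pass to subsequences. If $\|f_{z_n}\|_\infty\to\infty$, then by Ascoli's theorem we may assume that $f_{z_n}/\|f_{z_n}\|_\infty$ converges uniformly. The limit is a non-zero fixed function of $\ot_{i\theta}$. Lemma \ref{fixed} shows that $\theta=0$ and that $f_{z_n}=\lambda_n(h+o(1))$ for some scalars $\lambda_n$. This proves the first assertion.

Now let $\theta=0$. For $f\in C(K)$ and $z$ small, we use $\sigma(f)=\sigma(\ot_0f)$ and $b(\alpha,\cdot)=|\alpha|+O(1)$ to get
\[
\sigma(f-\ot_zf)=\sum_\alpha(1-e^{-z|\alpha|})\int_{[\alpha]}f\,\dd\sigma+O(|z|\,\|f\|_\infty).
\]
By Section 3, this is $O(|\psi(z)|\,\|f\|_\infty)$ for every $f$, and it is $\psi(z)(1+o(1))$ for $f=h$. For $f=f_z$ it equals $\sigma(\varphi)$. If $f_{z_n}$ is bounded, we obtain $\sigma(\varphi)=0$, while $\psi(z_n)f_{z_n}\to0$. If $f_{z_n}=\lambda_n(h+o(1))$, we obtain $\sigma(\varphi)=\lambda_n\psi(z_n)(1+o(1))$. The second assertion holds in both cases.
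\end{proof}

Taking $\varphi=1$, $x=o$ and $z=1/(2T)$, we find that, uniformly in $t\in\R$ and in $T$ large,
\begin{equation}\label{U}
U(t):=\sum_{|\g|\le t}e^{-\delta|\g|}\le e^{t/2T}f_{1/2T}(o)\preceq\frac{e^{t/2T}}{\psi(1/T)}.
\end{equation}

\section{Theorem A: mixing}

For a function $F$ on $K\times\R$ which vanishes when the second variable is very negative, define the finite sum
\[
GF(x,t)=\sum_{\g\in\G_x}e^{-\delta b(\g,x)}F\big(\g x,\,t-b(\g,x)\big).
\]
All three theorems follow from the next renewal theorem.

\begin{propA1}
For $x\in K$ and $F\in C_c(K\times\R)$,
\[
\lim_{t\to+\infty}\frac{GF(x,t)}{\eps(t)}=c_F:=h(x)\int F(y,r)\,\dd\sigma(y)\,\dd r .
\]
\end{propA1}

Its proof uses $(S)$ only through the following bound. Recall that $\alpha_\g$ is the last letter of $\g$.

\begin{propA2}
For every $\Delta>0$, the sum of $|\alpha_\g|\,e^{-\delta|\g|}$ over the $\g\ne1$ with $\big||\g|-t\big|\le\Delta$ is bounded uniformly in $t\in\R$.
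\end{propA2}

We first deduce Theorem A. The two propositions are proved in \S\ref{ss:A2} and \S\ref{ss:A1}.

\subsection{Asymptotic of the correlations}

\begin{coro}\label{equi}
For $\Psi\in C_c(K\times K\times\R)$,
\[
\lim_{t\to+\infty}\frac1{\eps(t)}\sum_{\g\in\G}e^{-\delta|\g|}\Psi(\g o,\g^{-1}o,t-|\g|)=\int\Psi(x',y',r)\,\dd\sigma(x')\,\dd\sigma(y')\,\dd r .
\]
In particular, for fixed $\Delta$ we have $\sum_{||\g|-t|\le\Delta}e^{-\delta|\g|}\preceq\eps(t)$.
\end{coro}

\begin{proof}
Let $F\ge0$ belong to $C_c(K\times\R)$. Let $\nu_t$ be the measure on $K$ which gives the mass $e^{-\delta|\g|}F(\g o,t-|\g|)/\eps(t)$ to each point $\g^{-1}o$. We have $\g^{-1}o\in[\g_0^{-1}]$ exactly when $\g=\g'\g_0$ with $\g'\in\G_{\g_0o}$, and then $|\g|=b(\g',\g_0o)+|\g_0|$. By Proposition A.1 and \eqref{hcyl} at $x=o$,
\[
\nu_t[\g_0^{-1}]=\frac{e^{-\delta|\g_0|}\,GF(\g_0o,\,t-|\g_0|)}{\eps(t)}\longrightarrow\sigma[\g_0^{-1}]\int F\,\dd\sigma\,\dd r .
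\]
This holds for $[1]=K$ as well. By Lemma \ref{geom}(iii), finitely many disjoint cylinders of arbitrarily small diameter carry all but an arbitrarily small part of the mass of $\sigma$. Hence $\nu_t$ converges weakly to $(\int F\,\dd\sigma\,\dd r)\,\sigma$. This proves the corollary for products, and the general case follows by approximation and positivity.
\end{proof}

\begin{proof}[Proof of Theorem A]
Exchanging $A$ and $B$ reverses time, so we let $t\to+\infty$. By linearity we may assume $A,B\ge0$. Squeezing them between continuous functions, we may assume that they are continuous. Then $A=\sum_\g\tilde A\circ\g$ and $B=\sum_\g\tilde B\circ\g$ for some $\tilde A,\tilde B\in C_c(\tilde\Omega)$. Extend $\tilde A$ and $\tilde B$ to functions in $C_c(K\times K\times\R)$ on whose supports the Gromov product of the first two variables is bounded.

We have $m_\G(A\cdot B\circ g_t)=\sum_\g\tilde m(\tilde A\cdot\tilde B\circ\g^{-1}\circ g_t)$. Write the variable of integration as $(y,\g x,s)$ and use (F2). The term of index $\g$ becomes
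\begin{equation}\label{term}
e^{-\delta|\g|}\int\tilde A(y,\g x,s)\,e^{2\delta(y|\g x)}\,\tilde B\big(\g^{-1}y,\,x,\,s+t-b(\g,x)\big)\,e^{2\delta(\g^{-1}o|x)}\,\dd\sigma(y)\,\dd\sigma(x)\,\dd s .
\end{equation}
Replacing $\g x$ by $\g o$ and $\g^{-1}y$ by $\g^{-1}o$ turns this into $e^{-\delta|\g|}\Psi(\g o,\g^{-1}o,t-|\g|)$, where
\[
\Psi(x',y',r)=\int\tilde A(y,x',s)\,e^{2\delta(y|x')}\,\tilde B\big(y',x,s+r+2(y'|x)\big)\,e^{2\delta(y'|x)}\,\dd\sigma(y)\,\dd\sigma(x)\,\dd s .
\]
This function is continuous and compactly supported. Integrating first in $r$ shows that its integral is $\tilde m(\tilde A)\,\tilde m(\tilde B)=m_\G(A)\,m_\G(B)$.

It remains to estimate the error made in the replacement. We claim that, for large $t$, the quantities $s$, $t-|\g|$, $(\g o|y)$ and $(\g^{-1}o|x)$ are bounded wherever the old or the new integrand is non-zero. This is clear for the new one. For the old one, $s$, $t-b(\g,x)$, $(y|\g x)$ and $(\g^{-1}y|x)$ are bounded. By \eqref{NS} we have $(\g x|\g o)\ge t-O(1)$, so $(\g o|y)$ is bounded by (F1). Then \eqref{NS} gives $(\g^{-1}y|\g^{-1}o)=|\g|-O(1)\ge t-O(1)$, so $(\g^{-1}o|x)$ is bounded by (F1). Hence $|\g|=t+O(1)$, and the claim holds.

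At such points, \eqref{NS} gives $\rho(\g x,\g o)+\rho(\g^{-1}y,\g^{-1}o)\preceq e^{-at}$. By uniform continuity, the two integrands differ by $o(1)$ uniformly. The total error is therefore $o(1)\sum_{|\g|=t+O(1)}e^{-\delta|\g|}=o(\eps(t))$, and Corollary \ref{equi} concludes the proof.
\end{proof}

\subsection{Proof of Proposition A.2}\label{ss:A2}
For $r\in\R$, let $\tau(r)$ be the sum of $e^{-\delta|\alpha|}$ over the $\alpha\in\G_1^*$ with $|\alpha|>r$. Hypotheses $(P_2)$ and $(S)$ show that, for fixed $\Delta$ and uniformly in $r\in\R$,
\begin{equation}\label{Stau}
\tau(r-\Delta)\asymp\tau(r),\qquad \sum_{\alpha\ \text{letter},\ ||\alpha|-r|\le\Delta}|\alpha|\,e^{-\delta|\alpha|}\preceq\tau(r).
\end{equation}
Write $\g=\g'\alpha_\g$, so that $|\g|=|\g'|+|\alpha_\g|+O(1)$, and sum first over the last letter. The sum to be estimated is then
\[
\preceq\sum_{|\g'|\le t+O(1)}e^{-\delta|\g'|}\,\tau(t-|\g'|).
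\]
If $\g'$ ends in $\G_1$, append to it a fixed letter of $\G_2$. This map is at most two-to-one and changes $|\g'|$ by a bounded amount. Using \eqref{Stau} and Lemma \ref{geom}(iii), we bound the last sum, up to a constant, by $\sum\sigma[\g'\alpha]$. Here the sum runs over the reduced products $\g'\alpha$ such that
\[
\alpha\in\G_1^*,\qquad |\g'|\le t',\qquad |\g'|+|\alpha|>t'+4c,
\]
for some $t'=t+O(1)$. By Lemma \ref{geom}(ii), every word $\g''$ beginning with such a $\g'\alpha$ satisfies $|\g''|>t'$. So none of these words $\g'\alpha$ is a proper beginning of another one. Their cylinders are thus disjoint, and $\sum\sigma[\g'\alpha]\le\sigma(K)$.\qed

\subsection{Proof of Proposition A.1}\label{ss:A1}
Fix $x\in K$. By approximation and positivity, it suffices to treat the functions $F(y,r)=\varphi(y)v(r)$ with $\varphi,v\ge0$ Lipschitz and $v$ compactly supported. We call them \emph{test functions}. Put $u(t)=GF(x,t)$ and
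\[
P_T(s)=T\psi(1/T)\,e^{-s}u(Ts),\qquad \kappa(s)=\frac{e^{-s}s^{\beta-1}}{\eul(\beta)}\,\un_{s>0},
\]
so that $\widehat\kappa(\xi)=(1+i\xi)^{-\beta}$. By \eqref{epsilon}, we must prove that $P_T(1)\to c_F\kappa(1)$ as $T\to+\infty$.

\medskip
\noindent\emph{Step 1: $\widehat P_T\to c_F\widehat\kappa$ uniformly on $\R$.} With $z=(1+i\xi)/T$ and $\check v(z)=\int e^{-zr}v(r)\,\dd r$, we have
\[
\widehat P_T(\xi)=\psi(1/T)\,\check v(z)\,f_z(x).
\]
It is enough to consider sequences along which $T\to\infty$, while $\xi$ and $\xi/T$ converge in $[-\infty,+\infty]$. Let $\theta=\lim\xi/T$.

If $\theta=0$, Proposition \ref{resolvent} gives $\widehat P_T(\xi)=(c_F+o(1))\,\psi(1/T)/\psi(z)$. By Lemma \ref{abel}, the ratio $\psi(1/T)/\psi(z)$ is $\widehat\kappa(\xi)+o(1)$. For bounded $\xi$ this is the regular variation of $\chi$. For $|\xi|\to\infty$ both sides tend to $0$, because $\chi$ is also monotone.

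If $\theta\ne0$, then $\widehat\kappa(\xi)\to0$, and $\widehat P_T(\xi)\to0$ as well. Indeed, for finite $\theta$, the factor $\check v(z)f_z(x)$ is bounded and $\psi(1/T)\to0$. For infinite $\theta$, we have $\psi(1/T)|f_z(x)|\le\psi(1/T)f_{1/T}(x)\preceq1$ and $\check v(z)\to0$.

\medskip
\noindent\emph{Step 2: multiplication by $t$.} Define
\[
W(y,t)=tF(y,t)+\sum_{\g\in\G_y\setminus\{1\}}b(\alpha_\g,y)\,e^{-\delta b(\g,y)}F\big(\g y,\,t-b(\g,y)\big).
\]
Then
\begin{equation}\label{key}
t\,u(t)=GW(x,t).
\end{equation}
Indeed, for $\g=\alpha_1\cdots\alpha_n\in\G_x$, the coefficient of $e^{-\delta b(\g,x)}F(\g x,t-b(\g,x))$ on the right-hand side is
\[
t-b(\g,x)+\sum_{k=1}^nb(\alpha_k,\alpha_{k+1}\cdots\alpha_nx)=t .
\]
By Lemma \ref{geom}(ii), the term of index $\g$ in $W$ has supremum norm and Lipschitz constant $\preceq|\alpha_\g|e^{-\delta|\g|}$. It vanishes unless $|t-|\g||\le\Delta$, for some $\Delta$ depending on $F$. So Proposition A.2 shows that \emph{$W$ is bounded and Lipschitz on $K\times\R$}. Moreover $W$ vanishes for $t\le-\Delta$.

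\medskip
\noindent\emph{Step 3: reduction to scalar convolutions.} Let $\eta\in(0,1)$. Choose a finite Lipschitz partition of unity $(\varphi_k)$ on $K$, with $\varphi_k$ supported within distance $\eta$ of a point $y_k$. Choose also a Lipschitz probability density $v_\eta$ supported in $[0,\eta]$. Each $F_k(y,r)=\varphi_k(y)v_\eta(r)$ is a test function; let $u_k$, $P_{k,T}$ and $c_k=h(x)\sigma(\varphi_k)$ be the associated objects. In what follows, the implied constants depend neither on $\eta$ nor on $T$. By Step 2,
\[
W(y,t)=\sum_k\int F_k(y,t-r)\,W(y_k,r)\,\dd r+O(\eta\,\un_{t\ge-\Delta}).
\]
Applying $G$ and using \eqref{key}, we obtain
\[
t\,u(t)=\sum_k\big(u_k*W(y_k,\cdot)\big)(t)+O\big(\eta\,U(t+\Delta+2c)\big).
\]
Put $t=Ts$ and multiply by $\psi(1/T)e^{-s}$. With $H(s)=e^{-s/2}\un_{s\ge-1}$, the bound \eqref{U} gives, for large $T$,
\[
sP_T=\sum_kP_{k,T}*w_{k,T}+O(\eta H),\qquad\text{where } w_{k,T}(s)=e^{-s}W(y_k,Ts).
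\]
Let $w_T(s)=e^{-s}h(x)\int W(y,Ts)\,\dd\sigma(y)$, which does not depend on $\eta$. The functions $w_{k,T}$, $w_T$ and $\eta^{-1}(w_T-\sum_kc_kw_{k,T})$ are all $O(e^{-s}\un_{s\ge-1})$, and the convolution of $\kappa$ with such a function is $O(H)$. Therefore
\begin{equation}\label{main}
sP_T-\kappa*w_T=\sum_k(P_{k,T}-c_k\kappa)*w_{k,T}+O(\eta H).
\end{equation}
We use this formula twice.

\medskip
\noindent\emph{Step 4: $P_T\to c_F\kappa$ in $L^1$.} By Plancherel's theorem and Step 1 for $F_k$,
\[
\|(P_{k,T}-c_k\kappa)*w_{k,T}\|_2\le\|\widehat P_{k,T}-c_k\widehat\kappa\|_\infty\,\|w_{k,T}\|_2\longrightarrow0 .
\]
As $\eta$ is arbitrary, \eqref{main} shows that $sP_T-\kappa*w_T\to0$ in $L^2$. By Step 1, $sP_T\to c_F\,s\kappa$ as distributions, so the same is true of $\kappa*w_T$. The functions $\kappa*w_T$ are $O(H)$, and they are equicontinuous because $\kappa\in L^1$ and the $w_T$ are uniformly bounded. Hence
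\begin{equation}\label{kw}
\kappa*w_T\longrightarrow c_F\,s\kappa\quad\text{pointwise and in }L^2 .
\end{equation}
So $sP_T\to c_F\,s\kappa$ in $L^2$, and $P_T\to c_F\kappa$ in measure on compact subsets of $(0,\infty)$. Since $P_T\ge0$ and $\int P_T=\widehat P_T(0)\to\int c_F\kappa$, Scheff\'e's lemma gives the convergence in $L^1(\R)$.

\medskip
\noindent\emph{Step 5: conclusion.} Step 4 holds for every test function, and in particular for the $F_k$. Thus
\[
\|(P_{k,T}-c_k\kappa)*w_{k,T}\|_\infty\le\|P_{k,T}-c_k\kappa\|_1\,\|w_{k,T}\|_\infty\longrightarrow0 .
\]
Evaluating \eqref{main} at $s=1$ and using \eqref{kw}, we find $\limsup|P_T(1)-c_F\kappa(1)|\preceq\eta$. It remains to let $\eta\to0$.\qed

\subsection{On the class of admissible sets}\label{ss:sharp}
We show that Theorem A fails if either condition on $\fB$ is removed. Let $\fA\subset\Omega$ be an open ball with negligible boundary. Recall that $\eps(t)\to0$.

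The first example is the weak wandering phenomenon of Hajian and Kakutani \cite{HK}. By Theorem A there are $t_n\to\infty$ with $\sum_nm_\G(\fA\cap g_{t_n}\fA)<m_\G(\fA)$. The compact set $\fB=\overline\fA\setminus\bigcup_ng_{t_n}\fA$ has positive measure, but $\fA\cap g_{-t_n}\fB$ is empty for every $n$.

For the second, choose balls $Q_n$ exhausting $\Omega$ and balls $\fA_n\subset\fA$ with $0<m_\G(\fA_n)\le2^{-n}$, all with negligible boundaries. By Theorem A there are $t_n\ge n$ with $n\,\eps(t_n)\le m_\G(\fA_n)$ and $m_\G(g_{t_n}\fA_n\cap Q_n)\le\frac12m_\G(\fA_n)$. The locally finite union $\fB=\bigcup_n(g_{t_n}\fA_n\setminus Q_n)$ has finite measure and negligible boundary, but $m_\G(\fA\cap g_{-t_n}\fB)\ge n\,\eps(t_n)/2$.

\section{Theorem B: closed geodesics}

Let $v\in C_c(\R)$ be non-negative. Summing over the primitive periodic orbits $\wp$, of length $\ell(\wp)$, we show that
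\begin{equation}\label{Z}
Z(R):=\sum_\wp\ell(\wp)\,e^{-\delta\ell(\wp)}\,v(R-\ell(\wp))\longrightarrow\beta\int v\qquad(R\to+\infty).
\end{equation}
By squeezing, \eqref{Z} then holds for $v(r)=e^{-\delta r}\un_{[0,1)}(r)$, and Theorem B follows from \eqref{summation}.

\medskip
\noindent\emph{a) Marking a letter.} Call a word $\omega=\alpha_1\cdots\alpha_n$ \emph{cyclic} if $\ini(\omega)\ne\fin(\omega)$. Its positive and negative powers send $o$ into different pieces of $K$. So $\omega$ is hyperbolic, its attracting point $\omega^+$ lies in $[\omega]$, and its translation length is
\[
\ell(\omega)=b(\omega,\omega^+)=|\omega|+O(1)=\sum_{k=1}^n\big(|\alpha_k|+O(1)\big).
\]
Only finitely many primitive periodic orbits come from the factors. Each of the others corresponds to the $n$ distinct cyclic permutations of a cyclic word which is not a proper power. Hence, for large $R$, $Z(R)$ is the sum of $(|\alpha_1|+O(1))\,e^{-\delta\ell(\omega)}v(R-\ell(\omega))$ over these words.

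The terms $O(1)$ contribute $O(\eps(R))=o(1)$ by Corollary \ref{equi}. We may also include the proper powers: at most $O(Re^{2\delta R/3})$ of them are involved, each with weight $O(Re^{-\delta R})$. Thus
\[
Z(R)=\sum_\alpha|\alpha|\,S_\alpha(R)+o(1),\qquad S_\alpha(R)=\sum_\g e^{-\delta\ell(\alpha\g)}\,v\big(R-\ell(\alpha\g)\big),
\]
where, for $\alpha\in\G_j^*$, the last sum runs over the $\g\ne1$ with $\ini(\g)\ne j$ and $\fin(\g)\ne j$. Its non-zero terms satisfy $|\alpha|+|\g|=R+O(1)$. Fix $\eta\in(0,\frac12)$.

\medskip
\noindent\emph{b) The letters with $|\alpha|>(1-\eta)R$.} Here $|\g|\le\eta R+O(1)$. Sum first over $\alpha$ using \eqref{Stau}, and then use \eqref{U} with $T=\eta R$. Since $\tau(R)\preceq\chi(1/R)$, the contribution of these letters is
\[
\preceq\tau(R)\,U(\eta R+O(1))\preceq\frac{\chi(1/R)}{\chi(1/(\eta R))}\longrightarrow\eta^\beta,
\]
with constants independent of $\eta$.

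\medskip
\noindent\emph{c) The letters with $|\alpha|\le(1-\eta)R$.} Corollary \ref{equi} gives $S_\alpha(R)\preceq e^{-\delta|\alpha|}\eps(R)$, with a constant depending on $\eta$. So any finite set of letters contributes $o(1)$. By $(N)$, the factors with $j>p$ contribute $\eps(R)\,o(M(R))=o(1)$.

Now let $\alpha\to\infty$ in $\G_j$ with $j\le p$, and put $\omega=\alpha\g$. We have $\omega^+\in[\alpha]$ and $\g\omega^+\in[\g]$, and both cylinders are small. Hence
\[
\ell(\omega)=b(\alpha,\g\omega^+)+b(\g,\omega^+)=|\alpha|+|\g|-2(x_j|\g o)-2(x_j|\g^{-1}o)+o(1).
\]
Corollary \ref{equi} therefore gives $S_\alpha(R)=e^{-\delta|\alpha|}\,\eps(R-|\alpha|)\big(h(x_j)^2\int v+o(1)\big)$ as $|\alpha|$ and $R-|\alpha|$ tend to infinity. By \eqref{mass}, the total contribution of the letters with $|\alpha|\le(1-\eta)R$ is
\[
I(R)\int v+o(1),\qquad I(R)=\int_{(0,(1-\eta)R]}\eps(R-r)\,r\,\dd\mu(r).
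\]
For $s>0$ we have $\int_{(0,sR]}r\,\dd\mu(r)=M(sR)-sR\,\bar\mu(sR)\sim\beta s^{1-\beta}M(R)$. Together with \eqref{epsilon} and (F3), this shows that $I(R)\to1$ if $\beta=1$, and that
\[
I(R)\longrightarrow\frac{\beta}{\eul(\beta)\eul(1-\beta)}\int_0^{1-\eta}(1-s)^{\beta-1}s^{-\beta}\,\dd s\qquad\text{if }\beta<1 .
\]
In both cases the limit tends to $\beta$ as $\eta\to0$. With b), this proves \eqref{Z}.\qed

\section{Theorem C: asymptotic of the orbital function}

By squeezing, Corollary \ref{equi} applies to $\Psi(x',y',r)=e^{-\delta r}\un_{[0,1)}(r)$. It gives
\[
N_\G(o,R)-N_\G(o,R-1)\sim\frac{1-e^{-\delta}}{\delta}\,\sigma(\Lambda)^2\,\eps(R)\,e^{\delta R},
\]
and Theorem C follows from \eqref{summation}.\qed

\end{document}
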